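\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\fM}{\mathfrak M}
\newcommand{\uf}{\mathrm{uf}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}

\title{Quantum duality maps and numerical semigroups}
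\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an arithmetic obstruction to the existence of a quantum duality map on a skew-symmetrizable cluster Poisson variety. On each connected acyclic subquiver of full rank, the content of the Poisson form must lie in the semigroup generated by the symmetrizers. It follows that the quantum duality conjecture of Fock and Goncharov fails for some acyclic varieties of dimension three on which classical duality holds. The obstruction is the only one for a class of acyclic seeds of arbitrary rank, which includes all seeds with two adjacent mutable vertices and any frozen vertices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background: quantum duality maps beyond surfaces}
Fock and Goncharov \cite[Conjecture 4.8]{FG09} predicted that the canonical basis of a cluster Poisson variety $\X$ lifts to the quantum algebra $\cO_v(\X)$, with non-negative Laurent coefficients and structure constants. Such a lift is called a \emph{quantum duality map}. For punctured surfaces, Allegretti--Kim \cite{AK} built a lift from the quantum trace. Ishibashi--Karuo \cite{IK} treated general marked surfaces. In the unpunctured case they showed that the ensemble map $\cO_v(\X)\to\cO_q(\A)$ sends their basis into the bracelets basis. By Mandel--Qin \cite{MQ}, these bases are instances of the quantum theta bases of Davison--Mandel \cite{DM}, which are positive for all skew-symmetric seeds.

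The conjecture is stated for skew-symmetrizable seeds. Its classical version can fail for lack of regular functions \cite{GHK}, but the theta functions of \cite{GHKK} do give a canonical basis in many cases, including all acyclic ones. We ask when this basis has a positive quantization.

The known results concern the $\A$-side and its scattering diagram. Lee--Li--Rupel--Zelevinsky \cite{LLRZ} found quantum greedy elements of rank two with a negative coefficient, and related failures appear in \cite{CFM,Nak}. Tang \cite{Tan1} proved that the quantum greedy elements of rank two are universally positive when one symmetrizer divides the other. These results do not decide the question for $\X$. The ensemble map reaches only a sublattice of the tropical points, and this sublattice can miss all the negative elements. We show that the answer is governed by a numerical semigroup.

\subsection{The semigroup obstruction}
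We describe a seed by a lattice $N$ with a basis $(e_i)_{i\in I}$, an integral skew-symmetric form $\omega$, and a positive integer $d_i$ dividing $\omega(e_i,N)$ for each mutable index $i$. The mutation at $i$ uses the quantum dilogarithm with parameter $v^{d_i}$. For a set $J$ of mutable indices, put
\[
 c_J:=\gcd\{\omega(e_i,n)\mid i\in J,\ n\in N\},\qquad
 \Gamma_J:=\sum_{i\in J}\bN d_i,
\]
where $\bN=\{0,1,2,\dots\}$. We call $c_J$ the \emph{content} of $J$. It always lies in the group generated by $\Gamma_J$. We say that $J$ is \emph{admissible} if the quiver on $J$ is connected and acyclic, and the linear forms $\omega(e_i,\cdot)$, $i\in J$, are linearly independent on $N$. Any two adjacent mutable vertices form an admissible set.

\begin{introthm}[Section \ref{sec:obstruction}]\label{thm:obstruction}
If $\X$ has a quantum duality map (Definition \ref{def:duality}), then $c_J\in\Gamma_J$ for every admissible set $J$ in every seed.
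\end{introthm}

The proof shows more: if $c_J\notin\Gamma_J$, then some single theta function has no quantization that is positive in all cluster charts.

\begin{introcor}\label{cor:counter}
Let $a,b$ be positive integers, neither dividing the other. Consider the acyclic seed without frozen vertices given by
\[
 (d_1,d_2,d_3)=(a,b,\gcd(a,b)),\quad
 \omega(e_1,e_3)=a,\quad \omega(e_3,e_2)=b,\quad \omega(e_1,e_2)=0 .
\]
The theta functions form a basis of $\cO(\X)$, but $\X$ has no quantum duality map.
\end{introcor}

For $(a,b)=(2,3)$, the offending coefficient is $v^2-1+v^{-2}$; see Example \ref{ex:torus}.

\subsection{Existence of quantum duality maps}
In the following situation, Theorem \ref{thm:obstruction} has an exact converse.

\begin{introthm}[Section \ref{sec:existence}]\label{thm:criterion}
Suppose that the set of all mutable indices is admissible, with content $c$, and that the set of values of the $d_i$ is $\{a,b\}$. Suppose also that $\lcm(a,b)$ divides $\omega(e_i,e_j)$ for all mutable $i,j$. Then
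\[
 \X\text{ has a quantum duality map}\quad\Longleftrightarrow\quad c\in\bN a+\bN b .
\]
\end{introthm}

The divisibility assumption is automatic when $d_i\ne d_j$. So the theorem applies in any rank to the admissible valued quivers in which each arrow joins vertices with different symmetrizers. It also settles the existence problem for two adjacent mutable vertices with arbitrary frozen vertices. For instance, if $(a,b)=(3,5)$, a quantum duality map exists exactly when $c\notin\{1,2,4,7\}$.

The existence proof follows the method of Tang \cite{Tan1}. One splits each quantum dilogarithm into factors with a common parameter, obtains Schur positivity from the integrality theorem of Davison--Meinhardt \cite{DMe}, and divides using unimodality. Here the splitting is performed at all vertices at once, and the two resulting divisibility statements are combined through the semigroup.

These results fall short of a full classification. We do not prove a converse of Theorem \ref{thm:obstruction} in general, not even when the $d_i$ are totally ordered by divisibility. The positivity conjecture for skew-symmetrizable quantum cluster variables is also left open; see \cite{Tan2} for rank three.

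\section{Quantum cluster Poisson algebras and theta functions}

\subsection{Seeds and mutations}
Let $I_\uf\subset I$ be the set of mutable indices. Put $N_\uf=\bigoplus_{i\in I_\uf}\bZ e_i$ and $N^\oplus=\sum_{i\in I_\uf}\bN e_i$, and write $\beta\le\delta$ if $\delta-\beta\in N^\oplus$. The quiver has an arrow $i\to j$ when $\omega(e_i,e_j)>0$. The form in \cite{FG09} is rational; we have cleared denominators by replacing the quantum parameter with a root of it. Multiplying $\omega$ and all the $d_i$ by a common integer does not affect our criteria.

The quantum torus is the $\bZ[v^{\pm1}]$-algebra with basis $X^n$, $n\in N$, and product $X^mX^n=v^{\omega(m,n)}X^{m+n}$. The quantum dilogarithm is
\begin{equation}\label{eq:dilog}
 \Psi_v(x)=\exp\Big(\sum_{h\ge1}\frac{(-1)^{h-1}x^h}{h(v^h-v^{-h})}\Big)
 =\sum_{m\ge0}\frac{v^{-m^2}x^m}{\prod_{s=1}^m(1-v^{-2s})}.
\end{equation}
The mutation at $k\in I_\uf$ replaces the basis with
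\[
 e_k'=-e_k,\qquad e_i'=e_i+[\omega(e_i,e_k)/d_k]_+\,e_k\quad(i\neq k).
\]
An element with expression $f'$ in the new chart has expression $\Ad_{\Psi_k}(f')$ in the old one, where $\Psi_k:=\Psi_{v^{d_k}}(X^{e_k})$. This operation has coefficients in $\bZ[v^{\pm1}]$, and at $v=1$ it becomes $X^n\mapsto X^n(1+X^{e_k})^{\omega(e_k,n)/d_k}$. The algebra $\cO_v(\X)$ consists of the elements that are Laurent polynomials in all charts.

Suppose that $J=\{1,\dots,r\}$ is acyclic, numbered so that $\omega(e_i,e_j)\ge0$ for $i<j$. Mutating at $1,\dots,r$ in this order uses the vectors $e_1,\dots,e_r$ and replaces them with their negatives. The corresponding change of chart is $\Ad_S$, where
\begin{equation}\label{eq:S}
 S=\Psi_1\Psi_2\cdots\Psi_r .
\end{equation}

\subsection{Theta functions}
Put $M_\bR=\Hom(N_\uf,\bR)$, and let $p(n)\in M_\bR$ be the restriction of $\omega(n,\cdot)$. A wall is a cone of codimension one in $\delta^\perp$, for a primitive $\delta\in N^\oplus$, together with a series $g$ in $X^\delta$. Crossing it in the direction in which the value on $\delta$ increases acts by $\Ad_g$, or by its limit at $v=1$ in the classical case.

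A \emph{broken line} is a piecewise linear path that comes from infinity and ends at a generic point $\varphi\in M_\bR$. Each segment carries a monomial $\kappa X^m$ and has velocity $-p(m)$. At a wall, the monomial is replaced by one term of
\begin{equation}\label{eq:bend}
 \Ad_g^{\,\sgn\omega(\delta,m)}(\kappa X^m).
\end{equation}
The theta function $\vartheta_{n,\varphi}$ is the sum of the last monomials of the broken lines that start with $X^n$ and end at $\varphi$. It is supported in $n+N^\oplus$, and the coefficient of $X^n$ is $1$.

We use the following facts about the classical cluster scattering diagram. They are proved in \cite{GHKK} with principal coefficients, and transferred to $\X$ in Section 7 there.
\begin{enumerate}
\item[(T1)] The series $\vartheta_{n,\varphi}$ for different $\varphi$ are related by path-ordered products of wall-crossings. So they are expansions of one element $\vartheta_n$.
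\item[(T2)] Each structure constant is a sum, over certain pairs of broken lines, of the coefficients of the products of their last monomials.
\item[(T3)] Each seed has a chamber. For $\varphi$ in this chamber, $\vartheta_{n,\varphi}$ is the expansion of $\vartheta_n$ in the corresponding chart, up to an automorphism of $N$. The set of theta functions is independent of the initial seed.
\item[(T4)] If some seed is acyclic, the $\vartheta_n$ form a basis of $\cO(\X)$ \cite[Proposition 0.14]{GHKK}.
\end{enumerate}
The initial chamber is $\{\varphi(e_i)>0\text{ for all }i\in I_\uf\}$. The chamber reached by the sequence \eqref{eq:S} lies in $\{\varphi(e_i)<0\text{ for all }i\in J\}$, and no automorphism of $N$ is needed for it.

\begin{dfn}\label{def:duality}
A \emph{quantum duality map} is a map $N\to\cO_v(\X)$, $n\mapsto f_n$, such that
\begin{enumerate}
\item[(Q1)] $f_n$ specializes to $\vartheta_n$ at $v=1$;
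\item[(Q2)] the coefficients of $f_n$ in every chart lie in $\bN[v^{\pm1}]$;
\item[(Q3)] each product $f_mf_n$ is a finite $\bN[v^{\pm1}]$-linear combination of the $f_l$.
\end{enumerate}
\end{dfn}

Here $N$ is identified with the set of tropical points by means of the initial seed. These are the specialization and positivity requirements of \cite{FG09}, with the theta functions as the classical duality map. We do not impose the further axioms listed there.

\section{The semigroup obstruction}\label{sec:obstruction}

By (T3), we may take the seed in Theorem \ref{thm:obstruction} to be the initial one. Number $J=\{1,\dots,r\}$ as in \eqref{eq:S}. Put $N_J=\bigoplus_{i\in J}\bZ e_i$, $c=c_J$ and $z=v^{-2}$. On $N_J$ define
\[
 \langle\beta,\gamma\rangle=\sum_id_i\beta_i\gamma_i-\sum_{i<j}\omega(e_i,e_j)\beta_i\gamma_j,
 \qquad (\beta,\gamma)=\langle\beta,\gamma\rangle+\langle\gamma,\beta\rangle .
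\]
Then $\omega(\beta,\gamma)=\langle\gamma,\beta\rangle-\langle\beta,\gamma\rangle$.

The form $(\cdot,\cdot)$ is a symmetrized indecomposable generalized Cartan matrix. In finite and affine type, the least $d_i$ divides all the others, so $c\in\Gamma_J$. We therefore assume that the type is indefinite. Then there is $\delta_0\in N_J$ with positive coordinates such that $(\delta_0,e_i)<0$ for all $i\in J$ \cite[Theorem 4.3]{Kac}.

\subsection{Choice of a wall}

\begin{lem}\label{lem:delta}
There is a primitive $\delta\in N_J$ with positive coordinates such that
\begin{enumerate}
\item $\omega(\delta,N)=c\bZ$;
\item $-(\beta,\delta-\beta)>2c$ whenever $0<\beta<\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Put the injective map $N_J\to\Hom(N,\bZ)$, $\beta\mapsto\omega(\beta,\cdot)$, in Smith normal form. We get a basis $\eta_1,\dots,\eta_r$ of $N_J$ and elementary divisors $c=c_1\mid c_2\mid\dots\mid c_r$. For $\delta=\sum x_i\eta_i$, the group $\omega(\delta,N)$ is generated by $\gcd_i(x_ic_i)$.

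This number equals $c$ if $\delta$ is primitive and $\delta\equiv\eta_1\bmod c_r$. Indeed, a prime dividing $c_r$ does not divide $x_1$, and any other prime fails to divide some $x_ic_i/c$.

The conditions on $\delta_0$ define an open cone, so we may assume that $\delta_0$ is not proportional to $\eta_1$. Choose an integral linear form $\ell$ with $\ell(\delta_0)=0$ and $\ell(\eta_1)>0$, and put
\[
 \delta=\eta_1+K c_r\,\ell(\eta_1)\,\delta_0,\qquad K\gg0 .
\]
This is the image of $\eta_1$ under a transvection of $N_J$. Hence it is primitive, and (1) holds. All the numbers $\delta_i$ and $-(\delta,e_i)$ tend to infinity with $K$.

For $0<\beta<\delta$, put $y_i=\beta_i/\delta_i$. We have the standard identity
\[
 -(\beta,\delta-\beta)=\sum_i-(\delta,e_i)\,\delta_iy_i(1-y_i)
 +\sum_{i<j}\omega(e_i,e_j)\,\delta_i\delta_j(y_i-y_j)^2 ,
\]
in which every term is non-negative. If $0<y_i<1$ for some $i$, then $\delta_iy_i(1-y_i)\ge1/2$. Otherwise all $y_i$ lie in $\{0,1\}$ and both values occur. Since $J$ is connected, we then have $(y_i-y_j)^2=1$ for some adjacent $i,j$. In both cases the right side tends to infinity with $K$, uniformly in $\beta$.
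\end{proof}

Fix such a $\delta$. No $\beta$ with $0<\beta<\delta$ is proportional to $\delta$. We can therefore perturb $\omega(\cdot,\delta)$ to a rational linear form $\theta$ on $N_J$ such that $\theta(\delta)=0$ and, for $0<\beta<\delta$,
\begin{equation}\label{eq:theta}
 \theta(\beta)\ne0,\qquad \theta(\beta)<0\ \Longrightarrow\ \omega(\beta,\delta)\le0 .
\end{equation}
Consider the open convex cone
\[
 U=\{\varphi\in M_\bR\mid \varphi(\beta)\theta(\beta)>0\text{ for all }0<\beta<\delta\},
\]
and fix a generic $\varphi\in U$ with $\varphi(\delta)<0$.

Choose $n_0\in N$ with $\omega(\delta,n_0)=c$. By admissibility, there is $n_1\in N$ such that $p(n_1)$ restricts to a positive multiple of $\theta$ on $N_J$. For $n=n_0+K'n_1$ with $K'\gg0$, we have
\begin{equation}\label{eq:n}
 \omega(\delta,n)=c,\qquad p(n+\beta)\in U\quad\text{for all }0\le\beta\le\delta .
\end{equation}
In the rest of this section we discard the monomials $X^\beta$ and $X^{n+\beta}$ with $\beta\in N^\oplus$ and $\beta\not\le\delta$. We write $\equiv$ for equality after this truncation. Put
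\[
 C_\pm=\{0\}\cup\{\beta\in N^\oplus\mid\pm\varphi(\beta)>0\}.
\]
These are monoids, and $C_+\cap C_-=\{0\}$.

\subsection{Rigidity of positive quantizations}

\begin{lem}\label{lem:support}
After truncation, $\vartheta_n$ is supported in $n+C_-$ in the initial chart. It is supported in $n+C_+$ in the chart reached by \eqref{eq:S}.
\end{lem}

\begin{proof}
Follow backwards a broken line that contributes to the truncation of $\vartheta_{n,\varphi}$. It leaves $\varphi\in U$ and moves in directions $p(n+\beta)\in U$, so it stays in $U$. Hence it can bend only on $\delta^\perp$, and its exponents lie in $\{n,n+\delta\}$. For both of these exponents, $p(\cdot)(\delta)=-c<0$. Since $\varphi(\delta)<0$, the line never meets $\delta^\perp$. Thus $\vartheta_{n,\varphi}\equiv X^n$.

Now move from $\varphi$ along a generic path on which the values on all $e_i$, $i\in J$, increase, until they are all positive. This path crosses a wall in $\beta^\perp$, $0<\beta\le\delta$, only if $\varphi(\beta)<0$. No wall that survives the truncation separates its endpoint from the initial chamber. The first assertion follows from (T1) and (T3). For the second, let the values decrease instead.
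\end{proof}

There is a unique factorization $S\equiv S_-S_+$ in which $S_\pm$ has constant term $1$ and support in $C_\pm$. Write
\[
 S=\sum_\beta v^{-\langle\beta,\beta\rangle}P_\beta X^\beta,\qquad
 S_\pm=\sum_{\beta}v^{-\langle\beta,\beta\rangle}P^\pm_\beta X^\beta .
\]
By \eqref{eq:dilog},
\begin{equation}\label{eq:P}
 P_\beta=\prod_{i\in J}\prod_{s=1}^{\beta_i}\frac1{1-z^{sd_i}} .
\end{equation}
The factorization amounts to the recursion
\begin{equation}\label{eq:recursion}
 P_\alpha=\sum_{\beta+\gamma=\alpha}z^{-\langle\gamma,\beta\rangle}P^-_\beta P^+_\gamma
 \qquad(0\le\alpha\le\delta),
\end{equation}
which determines the $P^\pm_\alpha$ as elements of $\bQ(z)$.

\begin{prop}\label{prop:forced}
Let $f\in\cO_v(\X)$ specialize to $\vartheta_n$ and have non-negative coefficients in every chart. Then the coefficient of $X^{n+\delta}$ in the initial chart is a power of $v$ times $(1-z^c)P^-_\delta$.
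\end{prop}

\begin{proof}
Let $f$ and $f'$ be the expansions in the two charts of Lemma \ref{lem:support}, so that $f=\Ad_S(f')$. A non-zero element of $\bN[v^{\pm1}]$ does not vanish at $v=1$. So $f$ and $f'$ have the same supports as their specializations, and the coefficient of $X^n$ in $f$ is a monomial $v^s$.

In the identity
\[
 \Ad_{S_-}^{-1}(f)\equiv\Ad_{S_+}(f'),
\]
the left side is supported in $n+C_-$ and the right side in $n+C_+$. Both sides therefore equal $v^sX^n$, and $f\equiv v^s\Ad_{S_-}(X^n)$.

If $0<\beta<\delta$, then $\theta(\beta)$ and $\theta(\delta-\beta)$ have opposite signs. So $\delta$ is not a sum of two non-zero elements of $C_-$. Hence the coefficient of $X^{n+\delta}$ comes only from the commutator
\[
 [X^\delta,X^n]=(v^c-v^{-c})X^{n+\delta}.
\]
It equals $v^{s+c-\langle\delta,\delta\rangle}(1-z^c)P^-_\delta$.
\end{proof}

\subsection{The first terms of the coefficient}
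The next proof is the counting argument of Reineke \cite{Rei}, applied to a species.

\begin{lem}\label{lem:regular}
The rational functions $P^\pm_\alpha$, $0\le\alpha\le\delta$, are regular at $z=0$.
\end{lem}

\begin{proof}
Let $Q$ be a prime power. Form a species over $\mathbb F_Q$ with the field $\mathbb F_{Q^{d_i}}$ at $i\in J$, and a bimodule of dimension $\omega(e_i,e_j)$ from $i$ to $j$ for $i<j$. Such a bimodule exists because $d_i$ and $d_j$ both divide $\omega(e_i,e_j)$. The category of representations is hereditary, with Euler form $\langle\cdot,\cdot\rangle$. Summing over isomorphism classes, we have
\[
 \sum_{\dim V=\alpha}\frac1{|\Aut V|}=Q^{-\langle\alpha,\alpha\rangle}P_\alpha(Q^{-1}).
\]

Let $\mathcal T$ consist of the representations all of whose non-zero quotients have $\varphi>0$. Let $\mathcal F$ consist of those all of whose subrepresentations have $\varphi\le0$. This is a torsion pair. Hence
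\[
 \sum_{\dim V=\alpha}\frac1{|\Aut V|}
 =\sum_{\substack{F\in\mathcal F,\ T\in\mathcal T\\ \dim F+\dim T=\alpha}}
 \frac{|\Ext^1(F,T)|}{|\Hom(F,T)|\,|\Aut F|\,|\Aut T|}.
\]
After multiplication by $Q^{\langle\alpha,\alpha\rangle}$, this is \eqref{eq:recursion} at $z=Q^{-1}$, with the normalized counts of $\mathcal F$ and $\mathcal T$ in place of $P^-$ and $P^+$. In dimensions at most $\delta$, these counts are supported in $C_-$ and $C_+$ respectively. So they agree with $P^-$ and $P^+$ by uniqueness.

Thus $0\le P^\pm_\alpha(Q^{-1})\le P_\alpha(Q^{-1})$. The right side is bounded as $Q\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
Take $\alpha=\delta$ in \eqref{eq:recursion}, and note that $P^+_\delta=0$. A non-zero term with $0<\beta<\delta$ has $\theta(\beta)<0$. By \eqref{eq:theta}, it satisfies $\omega(\beta,\gamma)\le0$, that is, $\langle\gamma,\beta\rangle\le\langle\beta,\gamma\rangle$. Lemma \ref{lem:delta} then gives
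\[
 -\langle\gamma,\beta\rangle\ge-\tfrac12(\beta,\gamma)>c .
\]
By Lemma \ref{lem:regular}, the series $P_\delta^-$ and $P_\delta$ agree modulo $z^{c+1}$.

By \eqref{eq:P}, the series $P_\delta$ has constant term $1$, and all its exponents lie in $\Gamma_J$. If $c\notin\Gamma_J$, the coefficient of $z^c$ in $(1-z^c)P^-_\delta$ is therefore $-1$. By Proposition \ref{prop:forced}, no $f_n$ satisfies both (Q1) and (Q2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:counter}]
The classical assertion is (T4). Put $d=\gcd(a,b)$. After the mutation at $3$, the basis satisfies
\[
 \omega(e_1',e_2')=ab/d,\qquad\omega(e_1',e_3')=-a,\qquad\omega(e_2',e_3')=b .
\]
The set $J=\{1,2\}$ is now admissible, with $c_J=d$. Since $0<d<\min(a,b)$, we have $c_J\notin\Gamma_J$.
\end{proof}

\begin{ex}\label{ex:torus}
In this mutated seed, let $a,b$ be coprime and take $\delta=e_1'+e_2'$. Then $\omega(\delta,N)=\bZ$. Proposition \ref{prop:forced} applies, because its proof does not use Lemma \ref{lem:delta}\,(2). By \eqref{eq:recursion}, the forced coefficient is a power of $v$ times
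\[
 \frac{(1-z)(1-z^{ab})}{(1-z^a)(1-z^b)} .
\]
This is the Alexander polynomial of the $(a,b)$ torus knot.
\end{ex}

\section{Construction of quantum duality maps}\label{sec:existence}

We now assume the hypotheses of Theorem \ref{thm:criterion}, with $I_\uf=\{1,\dots,r\}$ numbered as in \eqref{eq:S}. Put
\[
 L=\lcm(a,b),\qquad t=v^L,\qquad\alpha_i=L/d_i,\qquad u_{ij}=\omega(e_i,e_j)/L\in\bZ .
\]
Consider the alphabets $\mathbf x_i=(x_{i,1},\dots,x_{i,\alpha_i})$ with $x_{i,s}=v^{d_i(\alpha_i+1-2s)}$. The first expression in \eqref{eq:dilog} gives
\begin{equation}\label{eq:split}
 \Psi_i=\prod_{s=1}^{\alpha_i}\Psi_t(x_{i,s}X^{e_i}).
\end{equation}

\subsection{The quantum scattering diagram}
For $\varphi\in M_\bR$, factor $S=S_-S_0S_+$, where the three factors have logarithms supported in $\varphi<0$, $\varphi=0$ and $\varphi>0$. The middle factors at general points of the hyperplanes $\delta^\perp$ define a consistent scattering diagram $\mathfrak D$. Conversely, a consistent diagram is determined by its total path-ordered product \cite[Theorem 1.17]{GHKK}. Hence the classical limit of $\mathfrak D$ is the cluster scattering diagram.

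\begin{lem}\label{lem:charts}
The path-ordered products of $\mathfrak D$ between cluster chambers act as the quantum cluster transformations, up to automorphisms of $N$.
\end{lem}

\begin{proof}
Consider the skew-symmetric seed with basis $e_{i,s}$, $1\le s\le\alpha_i$, pairings $u_{ij}$ and parameter $t$. Let $\pi$ be the homomorphism of quantum tori given by $X^{e_{i,s}}\mapsto x_{i,s}X^{e_i}$. By \eqref{eq:split}, it sends the product \eqref{eq:S} for this seed to $S$. By uniqueness, it sends the factorization at the pull-back of $\varphi$ to the factorization at $\varphi$.

The mutation at $i$ corresponds to the mutations at the pairwise non-adjacent vertices $(i,s)$. By induction, after any sequence of such steps, the $c$-vector at $(i,s)$ is $\pm e_{i,s}$ plus a vector that is independent of $s$ and invariant under permutations of the second indices. Since $\prod_sx_{i,s}=1$, the map $\pi$ attaches no power of $v$ to an invariant vector.

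In the skew-symmetric case, the wall between adjacent cluster chambers carries the quantum dilogarithm of the positive $c$-vector \cite[Section 4]{DM}. Applying $\pi$ and \eqref{eq:split}, we see that the corresponding wall of $\mathfrak D$ carries $\Psi_{v^{d_i}}(X^\beta)$, where $\beta$ is the positive $c$-vector. Finally, the two possible signs of a $c$-vector give transformations that differ by a lattice automorphism, because
\[
 \Ad_{\Psi_{v^{d_i}}(X^\beta)}\Ad_{\Psi_{v^{d_i}}(X^{-\beta})}(X^m)=X^{m+\omega(\beta,m)\beta/d_i}.\qedhere
\]
\end{proof}

\subsection{Schur positivity of the walls}
The following extends \cite[Section 4]{Tan1} from star quivers to our setting.

\begin{prop}\label{prop:schur}
Let $\delta_0\in N^\oplus$ be primitive, and let $\varphi\in M_\bR$ vanish on $N^\oplus$ exactly along $\bN\delta_0$. Then
\begin{equation}\label{eq:wall}
 S_0=\prod_{0\ne\delta\in\bN\delta_0}
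 \exp\Big(\sum_{h\ge1}\frac{\epsilon_\delta^{\,h-1}}{h}\,
 \frac{F_\delta(v^h)}{t^h-t^{-h}}\,X^{h\delta}\Big),
\end{equation}
where $\epsilon_\delta=\pm1$, and $F_\delta$ is a finite $\bN[t^{\pm1}]$-linear combination of products of Schur polynomials $\prod_is_{\lambda_i}(\mathbf x_i)$ with $|\lambda_i|=\delta_i$.
\end{prop}

\begin{proof}
For $\delta\in N^\oplus$, take the quiver with $\delta_i$ vertices of color $i$, and $u_{ij}$ arrows from each vertex of color $i$ to each vertex of color $j>i$. Let $\fM_\delta$ be the stack of its complex representations that have dimension one at every vertex. The group $W_\delta=\prod_i\mathfrak S_{\delta_i}$ acts on it by relabeling.

For a graded $W_\delta$-module $H$, let $\ch H$ be the character of $\prod_iGL_{\alpha_i}$ on
\[
 \Big(H\otimes\sgn\otimes\bigotimes_i(\bC^{\alpha_i})^{\otimes\delta_i}\Big)^{W_\delta},
\]
evaluated at $(\mathbf x_i)_i$, with degree $j$ weighted by $t^{-j}$. By Schur--Weyl duality, $\ch H$ is a non-negative combination of the products in the statement. It is multiplicative under induction.

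The cohomology of $\fM_\delta$ is a polynomial ring with one generator of degree two for each vertex. So $\ch H^*(\fM_\delta)$ is the character of $\bigotimes_i\Lambda^{\delta_i}(\bC^{\alpha_i}\otimes\bC[y])$, with $\deg y=2$. Equations \eqref{eq:dilog} and \eqref{eq:split} now give
\[
 S=\sum_\delta t^{\dim\fM_\delta}\,\ch H^*(\fM_\delta)\,X^\delta ,
\]
with coefficients expanded in $v^{-1}$.

Use the slope $\varphi(\delta)/\sum_i\delta_i$. The Harder--Narasimhan stratification of $\fM_\delta$ is equivariantly perfect \cite{Kir}, and its strata are permuted by $W_\delta$. A subobject of class $\gamma$ and a quotient of class $\beta$ contribute $\sum_{i<j}u_{ij}\gamma_i\beta_j$ to the codimension. Together with the factors $t^{\dim}$, this produces exactly the power of $v$ in $X^\beta X^\gamma$. Hence $S$ is the product of the semistable series in order of increasing slope. In particular,
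\begin{equation}\label{eq:ss}
 S_0=\sum_{\delta\in\bN\delta_0}t^{\dim\fM_\delta}\,\ch H^*(\fM^{ss}_\delta)\,X^\delta .
\end{equation}

Let $M_\delta$ be the coarse moduli space of $\fM_\delta^{ss}$. Put $B_\delta=IH^*(M_\delta)$ if stable points exist, and $B_\delta=0$ otherwise. The Euler form is symmetric on the dimension vectors of slope zero, since their classes are multiples of $\delta_0$. We can therefore apply the integrality and PBW theorems \cite[Theorems A and C]{DMe} with zero potential. For our dimension vector, they give a graded isomorphism
\[
 H^*(\fM^{ss}_\delta)[\dim\fM_\delta]\ \cong\
 \bigoplus\ \bigotimes_{k}\big(B_{\delta^{(k)}}\otimes\bC[y]\big)[\dim\fM_{\delta^{(k)}}].
\]
The sum is over the unordered partitions of the vertex set into blocks with classes $\delta^{(k)}\in\bN\delta_0$.

This isomorphism is the Hall product applied to signed symmetrizations, so it commutes with relabeling (cf.\ \cite[Lemma 4.1]{Tan1}). Exchanging two blocks of the same class $\beta$ contributes the sign $(-1)^{\sum_{i<j}u_{ij}\beta_i\beta_j}$. The character $\sgn$ contributes a further $(-1)^{\sum_i\beta_i}$. Let $\epsilon_\beta$ be the product of these two signs, and put $F_\beta=t^{\dim\fM_\beta+1}\ch B_\beta$.

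A single block of class $\beta$ then has character $F_\beta/(t-t^{-1})$. Several blocks of this class contribute a symmetric power of that character if $\epsilon_\beta=1$, and an exterior power if $\epsilon_\beta=-1$. Substituting in \eqref{eq:ss} gives \eqref{eq:wall}.
\end{proof}

\subsection{Positivity of wall-crossings}
The following division argument goes back to \cite[Section 10]{RSW}. The case of a single partition is \cite[Lemma 2.1]{Tan1}.

\begin{lem}\label{lem:division}
Let $V(x)=\prod_ks_{\lambda_k}(x^{\alpha-1},x^{\alpha-3},\dots,x^{1-\alpha})$, and let $\alpha'$ be the greatest common divisor of $\alpha$ and all the $|\lambda_k|$. Then
\[
 \frac{x^{\alpha'}-x^{-\alpha'}}{x^\alpha-x^{-\alpha}}\,V(x)\in\bN[x^{\pm1}].
\]
\end{lem}

\begin{proof}
Suppose that $x^{2\alpha}=1$ and $x^{2\alpha'}\neq1$. Multiplication by $x^2$ permutes the alphabet, and $x^{2|\lambda_k|}\ne1$ for some $k$. Hence $V(x)=0$. The expression in the statement is therefore a Laurent polynomial, and it is invariant under $x\mapsto x^{-1}$.

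Write $V=\sum V_jx^j$. The coefficient of $x^j$ in the expression is
\[
 \sum_{s\ge0}\big(V_{j-\alpha+\alpha'-2\alpha s}-V_{j-\alpha-\alpha'-2\alpha s}\big).
\]
Since $V$ is the character of an $\mathfrak{sl}_2$-module, we have $V_l\ge V_{l-2}$ for $l\le0$. So the coefficient is non-negative for $j\le0$, and for all $j$ by symmetry.
\end{proof}

\begin{prop}\label{prop:positive}
Suppose that $c\in\bN a+\bN b$. Let $F_\delta$ be as in \eqref{eq:wall}, let $m\in N$, and put $k=|\omega(\delta,m)|$. Then
\[
 G_k:=\frac{v^k-v^{-k}}{t-t^{-1}}\,F_\delta\in\bN[v^{\pm1}].
\]
\end{prop}

\begin{proof}
Define $G_l$ by the same formula for every $l\in\bN$. Since $G_{l+l'}=v^{l'}G_l+v^{-l}G_{l'}$, the set
\[
 E=\{l\in\bN\mid G_l\in\bN[v^{\pm1}]\}
\]
is closed under addition.

Put $d=\gcd(a,b)$, $\alpha=b/d$ and $\beta=a/d$. Then $\alpha$ and $\beta$ are coprime, and $L=a\alpha=b\beta$. Let $\alpha'$ be the greatest common divisor of $\alpha$ and the $\delta_i$ with $d_i=a$. Let $\beta'$ be that of $\beta$ and the $\delta_i$ with $d_i=b$.

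In each term of $F_\delta$, apply Lemma \ref{lem:division} with $x=v^a$ to the product of the Schur polynomials with $d_i=a$. The remaining factors have non-negative coefficients. This shows that $a\alpha'\in E$. In the same way, $b\beta'\in E$.

The integer $k$ is a multiple of $c$, so $k=a\xi+b\eta$ for some $\xi,\eta\in\bN$. We also have $k\in\sum_i\delta_id_i\bZ$. Each number $\delta_id_i/d$ is divisible by $\alpha'$: it is $\delta_i\beta$ if $d_i=a$, and $\delta_i\alpha$ if $d_i=b$. Hence $\alpha'$ divides $k/d=\beta\xi+\alpha\eta$. Since $\alpha'$ divides $\alpha$ and is prime to $\beta$, it divides $\xi$. Likewise $\beta'$ divides $\eta$. Thus
\[
 k\in\bN a\alpha'+\bN b\beta'\subset E.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The condition is necessary by Theorem \ref{thm:obstruction}. Assume now that $c\in\bN a+\bN b$.

Let $g$ be the factor of \eqref{eq:wall} indexed by $\delta$. For $m\in N$, write
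\[
 v^{\omega(\delta,m)}G_{|\omega(\delta,m)|}=\sum_jg_jv^j .
\]
By Proposition \ref{prop:positive}, all $g_j$ lie in $\bN$. From $X^\delta X^m=v^{2\omega(\delta,m)}X^mX^\delta$ we obtain
\[
 \Ad_g^{\,\sgn\omega(\delta,m)}(X^m)=X^m\prod_j\big(1-\epsilon_\delta v^jX^\delta\big)^{-\epsilon_\delta g_j}.
\]
For either value of $\epsilon_\delta$, the right side has coefficients in $\bN[v^{\pm1}]$. By \eqref{eq:bend}, every broken line for $\mathfrak D$ has its coefficients in $\bN[v^{\pm1}]$.

Since $F_\delta$ has non-negative coefficients, it vanishes whenever its classical limit does. So the only incoming walls of $\mathfrak D$ are the initial ones. The quantum versions of (T1) and (T2) hold for such a diagram \cite[Section 2]{Man}. Let $f_n$ be the quantum theta function with initial exponent $n$.

The expansions of $f_n$ in all chambers have coefficients in $\bN[v^{\pm1}]$, and they specialize to the expansions of $\vartheta_n$. They therefore have the classical supports, which are finite in the cluster chambers by (T4). With Lemma \ref{lem:charts}, this shows that $f_n\in\cO_v(\X)$ and proves (Q1) and (Q2).

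By (T2), the structure constants lie in $\bN[v^{\pm1}]$ and specialize to the classical ones. By (T4), only finitely many of them are non-zero in each product. This proves (Q3).
\end{proof}

\end{document}
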